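# The Casimir effect for warped pistons with transmittal boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a piston with transmittal boundary conditions of strength $U$ in a warped product $I\times_f N$ with Robin conditions at the ends. For every warping function $f$ and every compact cross-section $N$, we find the exact range of parameters with positive spectrum and compute the Casimir energy and force by zeta function regularization. We then study when the force vanishes. At a given position it vanishes for all $U$ if and only if the two chambers are mirror images. At an open dense set of positions, only finitely many couplings are force-free. Where $f$ is constant and $U<0$, the energy splits exactly into two one-wall terms and the zeros of the force are isolated. We also show that the number of force-free couplings has no bound independent of $f$.

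## I. Introduction

Two neutral conducting plates attract because they alter the zero-point energy of the field around them [1]. The same mechanism acts whenever a quantum field is confined [2]. The vacuum energy diverges, and we regularize it with the spectral zeta function [3].

Pistons, introduced by Cavalcanti [4], consist of two chambers separated by a movable wall. They are useful because the divergences often do not depend on the position of that wall. Transmittal boundary conditions [5], which describe a delta potential on the piston, allow the field to pass from one chamber to the other.

For the direct product $I\times N$, such pistons were studied with Dirichlet ends by Morales and Kirsten [6], and with Dirichlet or Neumann ends by Fucci [7]. Fucci, Kirsten and Muñoz-Castañeda [8] extended the product case to general conditions in $U(2)\times U(2)$ that are non-negative for every length of the interval. Warped pistons were treated by Fucci and Kirsten [9] for an opaque Dirichlet wall. In flat space, Jaffe and Scardicchio [10] expressed the force on a delta plate in a background potential through the diagonal Green's function, and our force formula is a curved analogue of theirs. More recent work treats particular backgrounds, such as concentric spheres [11] and the Pöschl–Teller potential [12].

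Ref. [7] closes with two problems. The first is to find the allowed parameters when the ends carry Robin conditions. The second is to treat warped pistons, and in particular to decide whether a nonzero coupling can leave the piston without any Casimir force. We address both.

Let $a\in(0,L)$ be the position of the piston and $\beta_1,\beta_2\in\mathbb R\cup\{\infty\}$ the Robin parameters, with $\infty$ standing for Dirichlet. We call the parameters *admissible* if the spectrum is positive. Let $F(a,U)$ be the finite part of the force at any fixed renormalization scale $\mu$. It does not depend on $\mu$ where $f$ is constant. Our first two results hold for all $f$, $N$ and $\beta_j$.

**(A)** *The admissible parameters are exactly those in (2.7). At each allowed position the couplings form a half-line $U<U_c(a)$. The energy and force are given by (5.2) and (5.3).*

**(B)** *Fix an allowed position $a$. If*
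$$a=L/2,\qquad f(L-x)=f(x),\qquad \beta_1=\beta_2, \tag{1.1}$$
*then $F(a,U)=0$ for all $U$. Otherwise the zeros of $F(a,\cdot)$ can accumulate only at $-\infty$. They are finite in number if $f'(a)\ne0$ or if $f$ is constant near $a$.*

The other three results assume $\beta_1,\beta_2\in[0,\infty]$. Then $U_*=\inf_aU_c(a)$ is non-negative.

**(C)** *For every nonzero $U<U_*$ the force is unbounded near both ends, so it never vanishes at all positions. If both ends are Dirichlet, or neither is, it vanishes at some position.*

**(D)** *Let $U<0$ and let $f$ be constant on an open interval $J$. On $J$ the energy splits as in (7.3) and the zeros of $F(\cdot,U)$ are isolated, whatever $f$ is outside $J$.*

**(E)** *Any finite set of positions and negative couplings can be made force-free by an arbitrarily small warping, away from those positions, of a sufficiently long cylinder.*

The paper is arranged as follows. Section II describes the configuration and finds the admissible parameters. Sections III and IV contain the analytic continuation and the treatment of zero modes, and Section V gives the energy and force. Section VI proves (B) and (C). Section VII proves (D) and (E) and determines the direction of the force. The last section lists what remains open.

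## II. The spectral zeta function and the range of the parameters

Let $N$ be a smooth compact Riemannian manifold of dimension $d\ge1$, with Dirichlet or Neumann conditions on $\partial N$ if it has a boundary. Let $f$ be smooth and positive on $[0,L]$. The manifold $M=[0,L]\times_fN$ has dimension $D=d+1$ and line element $dx^2+f(x)^2d\Sigma_N^2$.

We write $\lambda^2$ for the distinct eigenvalues of $-\Delta_N$, with $0\le\lambda_0<\lambda_1<\cdots$, and $g_\lambda$ for their degeneracies. We use Weyl's law and the standard properties of $\zeta_N(s)=\sum_{\lambda>0}g_\lambda\lambda^{-2s}$ [3]. This function is meromorphic with simple poles, is regular at $s=0$, and satisfies $\Gamma(d/2)\operatorname{Res}\zeta_N(d/2)=(4\pi)^{-d/2}\operatorname{vol}N$.

Separating variables in $-\Delta_M\phi=\alpha^2\phi$ and setting $z=-\alpha^2$ gives
$$u''+\theta u'=\kappa^2u,\qquad \theta=d\,\frac{f'}{f},\qquad \kappa^2=z+\frac{\lambda^2}{f^2}. \tag{2.1}$$
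The boundary conditions, with the sign convention of [7] for $U$, are
$$u'(0)=\beta_1u(0),\quad u'(L)=-\beta_2u(L),\quad u(a^-)=u(a^+),\quad u'(a^-)-u'(a^+)=Uu(a). \tag{2.2}$$
The piston is thus the potential $-U\delta(x-a)$. The spectral zeta function is $\zeta(s)=\sum\alpha^{-2s}$ for $\Re s>D/2$.

Let $u_1$ and $u_2$ solve (2.1) with $z$-independent initial data that satisfy the conditions at $0$ and $L$, respectively. We define the following functions of $(a,z,\lambda)$:
$$m_1=\frac{u_1'}{u_1},\qquad m_2=-\frac{u_2'}{u_2},\qquad Q=m_1+m_2,\qquad P=m_1-m_2+\theta. \tag{2.3}$$
Equation (2.1) gives
$$m_1'=\kappa^2-\theta m_1-m_1^2,\qquad -m_2'=\kappa^2+\theta m_2-m_2^2,\qquad Q'=-PQ. \tag{2.4}$$

The Wronskian $W=f^du_1u_2Q$ does not depend on $a$. Its zeros in $z$ give the spectrum $\tilde\alpha^2$ of the vessel without a piston. The spectrum with the piston is given by the zeros of
$$\Omega=W-Uf^du_1u_2=W\Big(1-\frac UQ\Big). \tag{2.5}$$
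Both functions are entire in $z$ of order at most $1/2$, and their zeros are simple.

To find the admissible parameters, consider the quadratic form in the sector $\lambda$,
$$\mathfrak q_\lambda[u]=\int_0^L\Big(u'^2+\frac{\lambda^2u^2}{f^2}\Big)f^d\,dx+\beta_1f(0)^du(0)^2+\beta_2f(L)^du(L)^2-Uf(a)^du(a)^2. \tag{2.6}$$
At a Dirichlet end the boundary term is replaced by the constraint $u=0$. The form increases with $\lambda$, so only $\lambda_0$ matters.

Set $z=0$ and $\lambda=\lambda_0$. By Sturm's oscillation theorem, the form is positive on the subspace $u(a)=0$ exactly when $u_1$ has no zero in $(0,a]$ and $u_2$ has no zero in $[a,L)$. In that case let $\psi$ equal $u_j/u_j(a)$ in chamber $j$. Integration by parts shows that $\psi$ is $\mathfrak q$-orthogonal to this subspace and that $\mathfrak q[\psi]=f(a)^d(Q-U)$. The parameters are therefore admissible if and only if, at $z=0$ and $\lambda=\lambda_0$,
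$$u_1\neq0\ \text{on}\ (0,a],\qquad u_2\ne0\ \text{on}\ [a,L),\qquad U<U_c(a):=Q. \tag{2.7}$$

For the direct product, put $T(x)=\lambda_0^{-1}\tanh\lambda_0x$, or $T(x)=x$ if $\lambda_0=0$. Then (2.7) says that both denominators in
$$U<\frac{\beta_1+\lambda_0^2T(a)}{1+\beta_1T(a)}+\frac{\beta_2+\lambda_0^2T(L-a)}{1+\beta_2T(L-a)}$$
are positive and that the inequality holds. This solves the first problem of [7]. For $\beta_j\in\{0,\infty\}$, the infimum over $a$ reproduces the bounds found there.

From now on the parameters are admissible. For all $z\ge0$ and $\lambda$, the number $f(a)^d(Q-U)$ is the minimum of $\mathfrak q_\lambda[u]+z\int u^2f^d$ subject to $u(a)=1$. Hence $m_1$ and $m_2$ are analytic near the half-line $z\geq0$, and
$$\partial_zQ>0,\qquad \partial_{\lambda^2}Q>0,\qquad Q\ge U_c(a)>U. \tag{2.8}$$

## III. Analytic continuation of the spectral zeta function

In this section we assume that $\lambda_0>0$ and that all $\tilde\alpha^2$ are positive. Write $z=\omega^2$, $k=\sqrt{\omega^2+\lambda^2}$ and $\tau=\lambda^2/(f\kappa)^2$.

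We use the Liouville–Green expansion, as in [9]. Define
$$c_{-1}=\kappa,\qquad 2\kappa\,c_{p+1}=-c_p'-\theta c_p-\sum_{i=0}^pc_ic_{p-i}\quad(p\ge-1). \tag{3.1}$$
Since $\kappa'=-\tau\kappa f'/f$ and $\tau'=-2\tau(1-\tau)f'/f$, each $c_p$ is $\kappa^{-p}$ times a polynomial in $\tau$ and the ratios $f^{(i)}/f$. In particular, $c_0=(\tau-d)f'/(2f)$.

For any $K$ and all large $k$, equation (2.1) has solutions $v_\pm$, real for real $z$, such that [13]
$$\frac{v_\pm'}{v_\pm}=\sum_{p=-1}^K(\pm1)^pc_p+O(k^{-K-1})$$
uniformly on $[0,L]$. The estimate also holds for complex $z$ in a disc $|z-\omega^2|\le\delta k^2$ with $\delta$ small, because $\Re\kappa\ge ck$ there.

With $v_\pm(0)=1$, the solution $u_1$ is proportional to $v_++\gamma v_-$ with $\gamma$ bounded. The same argument applies at $L$. Hence
$$m_1=\frac{v_+'}{v_+}+O(ke^{-cka}),\qquad m_2=-\frac{v_-'}{v_-}+O(ke^{-ck(L-a)}). \tag{3.2}$$
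It follows that, locally uniformly in $a$,
$$Q\sim2(\kappa+c_1+c_3+\cdots),\qquad P\sim\tau\frac{f'}f+2(c_2+c_4+\cdots). \tag{3.3}$$

Expanding the logarithm through order $k^{-D}$ gives
$$\ln\Big(1-\frac UQ\Big)=S_\lambda+R_\lambda,\qquad S_\lambda=\sum_{p=1}^D\sum_{j\ge0}b_{pj}(a,U)\,\kappa^{-p}\tau^j, \tag{3.4}$$
where the sum over $j$ is finite. The expansion begins with
$$-\frac U{2\kappa}-\frac{U^2}{8\kappa^2}-\frac{U^3}{24\kappa^3}+\frac{Uc_1}{2\kappa^2}.$$
Each $b_{pj}$ is a polynomial in $U$ of degree at most $p$, with no constant term. The only term of degree $p$ is $-(U/2)^p/p$, which occurs for $j=0$. Cauchy's estimates on the discs give, for $z\ge0$,
$$|\partial_z^nR_\lambda|\le C_n(z+\lambda^2)^{-n-(D+1)/2}. \tag{3.5}$$

We need a representation of the zeta function that remains valid where the sum over $\lambda$ converges. Let $h$ be smooth on $[0,\infty)$ with $h^{(n)}=O(z^{-q-n})$ for all $n$, and set
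$$\mathcal M[h](s)=\frac{(-1)^{n-1}}{\Gamma(s)\Gamma(n-s)}\int_0^\infty z^{n-1-s}h^{(n)}(z)\,dz,\qquad -q<\Re s<n. \tag{3.6}$$
Integration by parts shows that the result does not depend on $n$. It therefore defines an analytic function for $\Re s>-q$.

By (2.5) and Hadamard's factorization,
$$\partial_z\ln(1-U/Q)=\sum\big[(z+\alpha^2)^{-1}-(z+\tilde\alpha^2)^{-1}\big],$$
where the sum runs over the sector $\lambda$. Euler's beta integral then gives
$$\mathcal M[\ln(1-U/Q)]=\sum(\alpha^{-2s}-\tilde\alpha^{-2s})\quad(\Re s>\tfrac12),\qquad \mathcal M[(z+\nu^2)^{-q}]=-\frac{\Gamma(s+q)}{\Gamma(s)\Gamma(q)}\,\nu^{-2s-2q}.$$

We apply the second formula to $S_\lambda$ with $\nu=\lambda/f(a)$, and sum over $\lambda$ for $\Re s>D/2$. With $\tilde\zeta$ the zeta function of the empty vessel, we obtain
$$\zeta(s)-\tilde\zeta(s)=Z(s)+A(s),\qquad Z(s)=\sum_\lambda g_\lambda\,\mathcal M[R_\lambda](s), \tag{3.7}$$
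$$A(s)=-\frac1{\Gamma(s)}\sum_{p=1}^D\sum_jb_{pj}(a,U)\,\frac{\Gamma(s+j+p/2)}{\Gamma(j+p/2)}\,f(a)^{2s+p}\,\zeta_N\Big(s+\frac p2\Big). \tag{3.8}$$

By (3.5), $\mathcal M[R_\lambda]=O(\lambda^{-2\Re s-D-1})$, so $Z$ is analytic for $\Re s>-1$. The function $A$ is meromorphic, with at most a simple pole at $s=-1/2$.

For $f=1$, (3.8) gives the $U$-dependent asymptotic terms of [7] with the opposite overall sign. The sign of the expansion of $\ln(1-U/2\kappa)$ was dropped there when these terms were added back. This does not affect the force in the product case.

## IV. Presence of zero modes

If $\lambda_0=0$, we use $S_0=-\tfrac U2(z+1)^{-1/2}$ in that sector. The remainder is $O(z^{-1})$, so its transform is analytic for $\Re s>-1$. The function $A$ acquires the term
$$g_0\,\frac{U\,\Gamma(s+1/2)}{2\sqrt\pi\,\Gamma(s)},$$
which does not depend on $a$.

The empty vessel may also have finitely many eigenvalues $\tilde\alpha^2\le0$. In that case we replace each of them by $1$ in $\tilde\zeta$, and multiply $1-U/Q$ in the corresponding sector by $(z+\tilde\alpha^2)/(z+1)$. The product is smooth and positive on $[0,\infty)$, so Section III applies. The logarithms of the extra factors are integrable in $\omega$ and independent of $a$ and $U$. They only shift the energy by a constant.

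## V. Computation of the Casimir energy and force

We measure the energy from that of the empty vessel and disregard the constant just mentioned. Dropping the pole of $\tfrac12\mu^{2\epsilon}(\zeta-\tilde\zeta)(\epsilon-\tfrac12)$ at $\epsilon=0$ defines $E(a,U)$, and $F=-\partial_aE$. We abbreviate
$$\langle h\rangle=\frac1{2\pi}\sum_\lambda g_\lambda\int_0^\infty h\,d\omega. \tag{5.1}$$
By Weyl's law, the modes with $k\le R$ have total weight $O(R^D)$ for $R\ge1$.

Taking $n=0$ in (3.6) gives $\mathcal M[h](-\frac12)=\pi^{-1}\int_0^\infty h\,d\omega$. Therefore
$$E(a,U)=\Big\langle\ln\Big|1-\frac UQ\Big|-S_\lambda\Big\rangle+\frac12\operatorname{FP}A\Big(-\frac12\Big)+\frac12\ln\mu^2\,\operatorname{Res}A\Big(-\frac12\Big). \tag{5.2}$$

By (2.4), $\partial_a\ln|1-U/Q|=-UP/(Q-U)$. This function has a uniform expansion by (3.3). Integrating that expansion in $a$ and comparing with (3.4) shows that $UP/(Q-U)+\partial_aS_\lambda=O(k^{-D-1})$. In the sector $\lambda=0$ the bound is $O(\omega^{-3})$, which suffices for a single sector. We may thus differentiate (5.2) under the integral:
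$$F(a,U)=\Big\langle\frac{UP}{Q-U}+\partial_aS_\lambda\Big\rangle+\Pi(a,U). \tag{5.3}$$
Here $\Pi$ is minus the $a$-derivative of the last two terms of (5.2). It is a polynomial in $U$ of degree at most $D$, divisible by $U$. This completes the proof of (A).

By (3.8), the coefficient of $U^D$ in $\operatorname{Res}A(-1/2)$ is
$$-\frac{f(a)^d\operatorname{vol}N}{2^{D+1}\,\Gamma(D/2+1)\,(4\pi)^{D/2}}.$$
So the force on an interval is independent of $\mu$ for all $U$ only if $f$ is constant there.

Conversely, where $f$ is constant, $\partial_aS_\lambda$ and $\Pi$ vanish, and
$$F=U\Big\langle\frac P{Q-U}\Big\rangle. \tag{5.4}$$
On such an interval we introduce the reflection amplitudes
$$y_j=\frac{\kappa-m_j}{\kappa+m_j},\qquad y_1'=-2\kappa y_1,\qquad y_2'=2\kappa y_2, \tag{5.5}$$
where the differential equations follow from (2.4). For large $k$ we have $|y_j|<1$ near $a$, by (3.2). Then (5.5) shows that $P=O(e^{-ck})$ at $a$.

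## VI. Force-free couplings

We work with $\Phi=F/U$. By (5.3) and (2.8), $\Phi(a,\cdot)$ extends analytically to $\mathbb C\setminus[U_c,\infty)$. Taking $D$ derivatives removes all the subtractions:
$$\partial_U^D\Phi=D!\,\Big\langle\frac P{(Q-U)^{D+1}}\Big\rangle. \tag{6.1}$$

### A. Mirror symmetry

If (1.1) holds, then $E$ is an even function of the distance from the midpoint, so the force vanishes there. We now prove the converse.

Fix $a$ and let $t_i$ be the value of $Q$ at $\omega=0$ in the sector $\lambda_i$. By (2.8) and (3.3), $U_c=t_0<t_1<\cdots$ and $t_i\to\infty$. In each sector, $t=Q$ can replace $\omega$ as the integration variable. Put
$$\sigma_i(t)=g_{\lambda_i}\frac{P}{\partial_\omega Q}\quad(t>t_i),\qquad \sigma_i(t)=0\quad(t<t_i).$$
For any real $T>U_c$,
$$\Phi(a,U)=\frac1{2\pi}\sum_i\int_{U_c}^T\frac{\sigma_i(t)}{t-U}\,dt+\text{a function analytic on }\mathbb C\setminus[T,\infty).$$
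The jump of $\Phi$ across its cut is therefore $i\sum_i\sigma_i(t)$, away from the points $t_i$.

Suppose that $\Phi(a,\cdot)\equiv0$. On $(t_0,t_1)$ only $\sigma_0$ contributes to the jump. So in the sector $\lambda_0$ the function $P$ vanishes on an interval of $z$, and hence identically, because it is meromorphic. The interval $(t_1,t_2)$ then gives $P\equiv0$ in the sector $\lambda_1$.

The substitution $v=f^{d/2}u$ turns (2.1) into
$$-v''+q_\lambda v=-zv,\qquad q_\lambda=\frac{\lambda^2}{f^2}+\frac{(f^{d/2})''}{f^{d/2}}.$$
We use the Borg–Marchenko theorem in the following form [14]; see [15] for an earlier application to warped products. For a real integrable potential on $[0,b]$, let $v$ be the solution satisfying a given self-adjoint condition at $b$. Then the function $z\mapsto-v'(0)/v(0)$ determines $b$, the potential and the condition at $b$.

Measuring distance from the piston, these functions for the two chambers are $m_1+\theta/2$ and $m_2-\theta/2$. Their difference is $P$. We conclude that $a=L-a$ and that $q_\lambda(a-y)=q_\lambda(a+y)$ for both $\lambda_0$ and $\lambda_1$. Since $q_{\lambda_1}-q_{\lambda_0}=(\lambda_1^2-\lambda_0^2)/f^2$, the function $f$ is symmetric.

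The Robin parameters for $v$ are $\beta_1+\theta(0)/2$ and $\beta_2-\theta(L)/2$, and they must agree. As $\theta(L)=-\theta(0)$, we get $\beta_1=\beta_2$. This is (1.1).

### B. The number of force-free couplings

Suppose that (1.1) fails, so that $\Phi(a,\cdot)\not\equiv0$. Its zeros are then isolated in $(-\infty,U_c)$. It remains to examine the two ends of this half-line.

Near $U_c$, the only singular contribution comes from small $\omega$ in the sector $\lambda_0$. Put $\xi=\sqrt{U_c-U}$ and $w=\sqrt{Q-U_c}$. By (2.8), $w$ is an odd analytic function of $\omega$ with nonzero derivative at the origin. For small $w_0$, the singular contribution is therefore
$$\int_0^{w_0}\frac{\chi(w^2)}{w^2+\xi^2}\,dw=\frac{\chi(-\xi^2)}\xi\Big(\frac\pi2-\arctan\frac\xi{w_0}\Big)+\int_0^{w_0}\frac{\chi(w^2)-\chi(-\xi^2)}{w^2+\xi^2}\,dw,$$
with $\chi$ analytic. Thus $\xi\Phi$ is analytic at $\xi=0$, and zeros cannot accumulate at $U_c$.

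Next let $U\to-\infty$ and suppose that $f'(a)>0$. By (3.3),
$$P\ge\tau\frac{f'}f-C(1+k)^{-2},$$
and $Q-U$ is comparable to $k+|U|$. The modes with $|U|\le\lambda\le2|U|$ and $\omega\le|U|$ have $\tau\ge c$, and by Weyl's law their weight is at least $c|U|^D$. So the non-negative term $\tau f'/f$ contributes at least $c/|U|$ to (6.1). The other term contributes at most
$$C\int_0^\infty(1+k)^{D-3}(k+|U|)^{-D-1}dk=O(|U|^{-2}).$$
Hence $\partial_U^D\Phi\ge c/|U|$ for large $|U|$. We integrate $D$ times and treat $f'(a)<0$ in the same way. The result is
$$(-1)^Df'(a)\,\Phi(a,U)\to+\infty\qquad(U\to-\infty,\ f'(a)\ne0). \tag{6.2}$$

Finally, suppose that $f$ is constant near $a$. By (5.4),
$$\Phi=\frac1{2\pi}\int\frac{\sigma(t)}{t-U}\,dt,\qquad \sigma=\sum_i\sigma_i.$$
Since $P=O(e^{-ck})$, we have $\int e^{c't}|\sigma|\,dt<\infty$ for some $c'>0$. The Fourier transform of $\sigma$ is then analytic in a strip. As $\sigma\ne0$, it has a first nonzero moment $M_n$, and $\Phi\sim-M_n/(2\pi U^{n+1})$ as $U\to-\infty$.

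In both cases there are no zeros for large negative $U$, which proves (B).

Every interval of allowed positions contains a point $a\ne L/2$ of one of these two kinds. Consequently, *at most finitely many couplings make the force vanish throughout a given interval.*

### C. Existence of force-free couplings

From now on $\beta_1,\beta_2\in[0,\infty]$. Since $(f^du')'=f^d\kappa^2u$, we have $m_j\ge0$, with strict inequality for $\omega>0$. All positions are allowed and $U_*\ge0$. We claim that for $U<U_*$,
$$\lim_{a\to0}\Phi(a,U)=\begin{cases}+\infty,&\beta_1=\infty,\\-\infty,&\beta_1<\infty.\end{cases} \tag{6.3}$$
By reflection, the same holds at $L$ with $\beta_2$ and the opposite signs.

Write
$$\frac P{Q-U}=1-\frac{2m_2-\theta-U}{Q-U}. \tag{6.4}$$
The function $m_2$ stays bounded as $a\to0$, and $Q-U\ge U_*-U$. So for any fixed $k_0$, the modes with $k\le k_0$ give a bounded contribution to $\Phi$.

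For $k>k_0$, with $k_0$ large, replace $m_1$ by $\tilde m=v_+'/v_+$, and let $\tilde Q=\tilde m+m_2$. The expansions (3.3) then hold uniformly on $[0,L/2]$, so the modified expression (5.3) stays bounded as $a\to0$. By (6.4), the true integrand minus the modified one is
$$\frac{(m_1-\tilde m)(2m_2-\theta-U)}{(Q-U)(\tilde Q-U)}.$$

Solutions of a Riccati equation do not cross. This expression therefore has the sign of $\beta_1-\tilde m(0)$, which is positive for a Dirichlet end and negative otherwise. As $a\to0$ it tends to $1+O(1/k)$ in the first case and to $-1+O(1/k)$ in the second. Fatou's lemma gives (6.3), and the intermediate value theorem completes the proof of (C).

One can also fix the position and adjust the coupling. Take three concentric spheres, so that $f=r_0+x$ and $N=S^d$, with Dirichlet conditions on the inner and outer ones. Let the piston be close to the inner sphere if $D$ is odd, and close to the outer one if $D$ is even. By (6.2) and (6.3), $\Phi(a,-1)$ and $\Phi(a,-\infty)$ have opposite signs. Every such position thus has a force-free coupling $U<-1$, whose value may depend on $\mu$.

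## VII. A piston in a cylindrical neck

Let $f$ be constant on $J=(b_1,b_2)$ and arbitrary elsewhere. After rescaling $N$ we may take $f=1$ on $J$, so that $\kappa=k$ there. For $\omega>0$ we have $|y_j|<1$ on $J$, and (5.5) gives
$$|y_1|\le e^{-2k(a-b_1)},\qquad |y_2|\le e^{-2k(b_2-a)}.$$
The product $\eta=y_1y_2$ does not depend on $a$, and
$$Q=\frac{2k(1-\eta)}{(1+y_1)(1+y_2)},\qquad P=\frac{2k(y_2-y_1)}{(1+y_1)(1+y_2)}. \tag{7.1}$$

### A. Splitting of the energy

Let $U<0$. The function $r\mapsto1/r+\eta r$ decreases from $+\infty$ to $1+\eta$ on $(0,1]$. There is therefore a unique $r\in(0,1)$, independent of $a$, with
$$\frac1r+\eta r=1+\eta+\frac{2k(1-\eta)}{|U|}.$$
Substituting this into (7.1) gives the factorization
$$1-\frac UQ=\frac{|U|}{2k(1-\eta)r}\,(1+ry_1)(1+ry_2). \tag{7.2}$$
The prefactor does not depend on $a$. Hence on $J$,
$$E=\text{const}+E_1(a)+E_2(a),\qquad E_j=\langle\ln(1+ry_j)\rangle. \tag{7.3}$$
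This differs from the many-body decomposition of [16], which leaves an irreducible three-body term. Here the position dependence of that term is absorbed through the amplitude $r$.

The function $E_1$ extends analytically to $\Re a>b_1$, because its integrand is bounded by $-\ln(1-e^{-2k(\Re a-b_1)})$. It is bounded on each smaller half-plane and tends to zero as $a\to+\infty$. The same holds for $E_2$ on $\Re a<b_2$.

Suppose that the force has a non-isolated zero in $J$. Then $E_1+E_2$ is constant on the common strip, so $E_1$ extends to a bounded entire function. By Liouville's theorem, $E_1\equiv0$.

We show that this is impossible. In the sector $\lambda_0$, the amplitude $y_1$ has the sign of $k-m_1$, evaluated at any fixed point of $J$. This difference is analytic in $\omega$ at $0$. It is not identically zero, because $m_1$ is meromorphic in $z$ while $\sqrt{z+\lambda_0^2}$ is not. So $y_1$ has a fixed strict sign for $0<\omega<\omega_1$, and we may take $\omega_1$ so small that $k_1=\sqrt{\omega_1^2+\lambda_0^2}<\lambda_1$.

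As $a\to+\infty$, these modes contribute terms of a single sign to $E_1$. Their total modulus is at least $ce^{-2k_2a}$, where $k_2=\sqrt{\omega_1^2/4+\lambda_0^2}<k_1$. All other modes together contribute $O(e^{-2k_1a})$. Thus $E_1\not\equiv0$, and (D) follows.

### B. The direction of the force

Call a chamber of *Dirichlet type* if its end is Dirichlet and $f\ge1$ between that end and $J$. Call it of *Neumann type* if its end is Neumann and $f\le1$ there.

By (2.4), the function $w=f^dm_1$ satisfies
$$(w-k)'+f^{-d}(w+k)(w-k)=f^{-d}\big[(f^{2d}-1)\omega^2+(f^{2d-2}-1)\lambda^2\big]. \tag{7.4}$$
For either type, the right side never opposes the initial sign of $w-k$, so that sign persists. On $J$ we thus have $m_j>k$ and $y_j<0$ for Dirichlet type, and $m_j<k$ and $y_j>0$ for Neumann type.

Combining this with (5.4), (7.3) and
$$\partial_a^2\ln(1+ry_j)=\frac{4k^2ry_j}{(1+ry_j)^2},$$
we obtain the following statements for every $N$.

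1. If the left chamber is of Dirichlet type and the right one of Neumann type, then $P>0$. The force on $J$ has the sign of $U$ for every admissible $U$.
2. If $U<0$, the energy is strictly concave on $J$ for two chambers of Dirichlet type, and strictly convex for two of Neumann type. There is at most one equilibrium in $J$. It is unstable in the first case and stable in the second.
3. In the direct product, $m_1=k\coth ka$ for a Dirichlet end and $m_1=k\tanh ka$ for a Neumann end. For every admissible $U$, the force has the sign of $U(L/2-a)$ with two Dirichlet ends, and the opposite sign with two Neumann ends.

These directions are opposite to those described in the numerical section of [7] for $N=S^2$. As a check, the limit $U\to-\infty$ is a Dirichlet piston, which is known to be attracted to the nearer Dirichlet wall [4]. This agrees with statement 3.

### C. Prescribing the force-free couplings

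We prove the following precise form of (E). Let $(a_i,U_i)$, $i=1,\dots,n$, be distinct pairs with $a_i>0$ and $U_i<0$, and let $v_i$ be real numbers. For every small $\epsilon>0$ there is a function $\varphi\in C_c^\infty(-1,0)$, lying in a fixed bounded subset of a finite-dimensional space, such that the vessel
$$[-\ell,\ell]\times_fN,\qquad f=e^{\epsilon\varphi},\qquad \ell=\epsilon^{-3},$$
satisfies $F(a_i,U_i)=\epsilon v_i$ exactly. Taking $v_i=0$ gives (E).

We first compute the force to first order, uniformly for bounded $\varphi$. Put $y=(k-w)/(k+w)$ with $w=f^dm_1$, so that $|y|<1$. By (2.4),
$$y'=-\frac k2\Big[\frac{f^d\kappa^2}{k^2}(1+y)^2-f^{-d}(1-y)^2\Big].$$
Expanding in $\epsilon$ gives
$$y'+2ky=-\epsilon k\Big(d-\frac{\lambda^2}{k^2}\Big)\varphi+k\,O(\epsilon^2+\epsilon|y|).$$

Suppose that $k\ge\epsilon^2$. Then $|y(-1)|\le e^{-2k(\ell-1)}\le e^{-1/\epsilon}$. Integrating once gives $y=O(\epsilon)$ on $[-1,0]$, and inserting this bound gives
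$$y(0)=-\epsilon k\Big(d-\frac{\lambda^2}{k^2}\Big)\hat\varphi(k)+O(\epsilon^2),\qquad \hat\varphi(k)=\int e^{2kx}\varphi(x)\,dx.$$
At the piston, $y_1=y(0)e^{-2ka}$. Also $|y_2|\le e^{-1/\epsilon}e^{-2ka}$ once $\ell\ge4a$.

The modes with $k<\epsilon^2$ contribute only $O(\epsilon^2)$ to (5.4), since $|P|\le Q-U$. Using (7.1) for the others and changing variable from $\omega$ to $k$, we find
$$F(a,U)=\epsilon\,\mathcal L\varphi(a,U)+O(\epsilon^2),\qquad \mathcal L\varphi=U\int_{\lambda_0}^\infty\frac{e^{-2ka}}{2k-U}\,\hat\varphi(k)\,\varrho(k)\,dk, \tag{7.5}$$
where
$$\varrho(k)=\frac1\pi\sum_{\lambda<k}g_\lambda\,\frac{k\,(k^2d-\lambda^2)}{\sqrt{k^2-\lambda^2}}>0.$$

The linear map $\varphi\mapsto(\mathcal L\varphi(a_i,U_i))_i$ is onto $\mathbb R^n$. Otherwise there would be constants $C_i$, not all zero, such that
$$\int_{\lambda_0}^\infty e^{2kx}\Psi(k)\varrho(k)\,dk=0\quad(-1<x<0),\qquad \Psi(k)=\sum_i\frac{C_iU_ie^{-2ka_i}}{2k-U_i}.$$
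Uniqueness of the Laplace transform would give $\Psi\equiv0$. But distinct exponentials are linearly independent over the rational functions, and terms with the same $a_i$ have distinct poles. So all $C_i$ would vanish.

Choose $\varphi_j$ with $\mathcal L\varphi_j(a_i,U_i)=\delta_{ij}$, and take $\varphi=\sum_j(v_j+t_j)\varphi_j$ with $|t|\le1$. The map
$$t\mapsto\big(\epsilon^{-1}F(a_i,U_i)-v_i\big)_i$$
is continuous by dominated convergence, and by (7.5) it equals $t+O(\epsilon)$. Brouwer's fixed point theorem gives a zero for all small $\epsilon$, which proves the claim.

The $a_i$ may all coincide, and none of them is the midpoint of the vessel. The finite number of force-free couplings in (B) therefore has no bound independent of the geometry.

## VIII. Conclusions

We have extended the Casimir energy and force of [7] to all warping functions and to all Robin ends with positive spectrum, and we have found that range exactly.

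The question about force-free pistons has a different answer depending on what is held fixed. At a single position, nonzero force-free couplings do occur, and any finite set of negative ones can be arranged. All couplings are force-free only for mirror-image chambers. For non-negative Robin parameters, no nonzero coupling $U<U_*$ removes the force at every position, and no negative coupling removes it on any interval of a cylindrical neck.

Two points remain open. For $U>0$, or in a region where $f$ is not constant, we have excluded vanishing on a given interval only up to finitely many exceptional couplings. At a position where $f'(a)=0$ but $f$ is not locally constant, we have not excluded a sequence of force-free couplings tending to $-\infty$. It would also be useful to know whether (B) and (D) hold for chambers that do not admit separation of variables.
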